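\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Laguerre determinants and the strong maximal rank conjecture]{Laguerre determinants and existence in the strong maximal rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence half of the strong maximal rank conjecture of Aprodu and Farkas, for hypersurfaces of every degree. On a general curve, if $\rho(g,r,d)<r-2$, the locus of linear series whose multiplication map fails to have maximal rank is nonempty whenever its expected dimension is nonnegative. The proof uses an identity of Anderson and Fulton to write the class of the locus in terms of determinants of Laguerre polynomials, whose signs can be determined. It also gives an existence theorem for other degeneracy conditions on multiplication maps.
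\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The maximal rank conjecture, proved by Larson \cite{Lar}, determines the number of hypersurfaces of each degree that contain a general curve embedded by a general linear series. Aprodu and Farkas \cite{ApF} proposed a stronger statement, which concerns all linear series on a general curve. Here we prove that the exceptional series predicted by their conjecture exist. We begin with the statement.

Let $C$ be a general complex curve of genus $g$, and let $r\geq1$. The variety $G^r_d(C)$ of linear series $(L,V)$ of degree $d$ and dimension $r$ has dimension $\rho=g-(r+1)(g-d+r)$. For $m\geq2$, the multiplication map
\[
 \phi_m\colon \Sym^mV\longrightarrow H^0(C,L^{\otimes m})
\]
goes between spaces of dimensions $R=\binom{r+m}{m}$ and $f=md+1-g$. So the locus $\Sigma_m\subset G^r_d(C)$ where $\phi_m$ is neither injective nor surjective has expected codimension $N=|R-f|+1$. The \emph{strong maximal rank conjecture} \cite[Conj.~5.4]{ApF} asserts that, for $0\leq\rho<r-2$, the dimension of $\Sigma_m$ is $\rho-N$, a negative dimension meaning that $\Sigma_m$ is empty. We show that, for all $m\geq 2$,
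\[
 N\leq\rho<r-2\quad\Longrightarrow\quad \Sigma_m\neq\emptyset\ \text{ and }\ \dim\Sigma_m\geq\rho-N .
\]

The other half of the conjecture is the upper bound on $\dim\Sigma_m$, which we do not address. It is known in special cases, some of which have been used to determine Kodaira dimensions of moduli spaces, cf.~\cite{FO}, \cite{FJP1}, \cite{FJP2}, \cite{LOTZ}, \cite{Ro}. The closest earlier work on existence is by Cotterill, Gon\c{c}alves Neto and Zhang \cite{CGZ}. For quadrics, they computed the class of the locus using shifted Schur functions, and showed that it is nonzero when $N$ is small, or when $r$ is large compared with $N$. In the conjecture, $N$ can be as large as $3r/4$ (up to a constant), and $m$ is arbitrary.

We also proceed by showing that the class is nonzero. The spaces $V$ and $H^0(C,L^{\otimes m})$ form vector bundles $U$ and $F$. The bundle $U^*$ is positive but $F$ is negative, so the class is an alternating sum, and the theorems of Fulton and Lazarsfeld \cite{FL} do not apply directly. Our remedy is to twist $U^*$ by $-\theta/y$ and $F$ by $m\theta/y$, where $\theta$ is the theta class and $y$ is a real parameter. This leaves the class unchanged. Anderson and Fulton \cite{AnF} showed how to expand a Schur determinant in which each row is multiplied by its own Chern series, and observed that a twist is an operation of this kind. In our situation the twisted Schur classes of both bundles become Wronskians of Laguerre polynomials. If $y$ can be placed above the zeros of the first family, with $my$ below the zeros of the second, no term of the sum is negative.

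In \S\ref{s.sign} we define these determinants and find their signs. In \S\ref{s.loci} we deduce an existence theorem, which applies to any condition on $\phi_m$ that is independent of bases. Examples are higher corank, and the presence of a quadric of given rank in the kernel. For quadrics there is also an exact formula involving Hermite polynomials, proved in \S\ref{s.quadrics}. In \S\ref{s.smrc} we check that these two results cover all but three cases of the conjecture, and compute the class in those three.

\section{A Sign Rule for Laguerre Determinants}\label{s.sign}

\subsection{The determinants}

A \emph{Chern series} is a power series $c=1+c_1t+c_2t^2+\cdots$ over a commutative ring, with $c_i=0$ for $i<0$. Given Chern series $c(1),\ldots,c(\ell)$ and partitions $\mu\subset\lambda$ of length at most $\ell$, put
\[
 S_{\lambda/\mu}(c(\bullet))=\Det\bigl(c(i)_{\lambda_i-\mu_j+j-i}\bigr)_{1\leq i,j\leq\ell}.
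\]
We write $S_{\lambda/\mu}(c)$ when all $c(i)$ equal $c$, and omit $\mu$ when it is empty. For $c=\prod(1-x_it)^{-1}$, this gives the Schur polynomial $S_\lambda(x)$. We use the following identity \cite[Cor.~1.2]{AnF}, valid for all Chern series $a(1),\ldots,a(\ell)$ and $c$:
\begin{equation}\label{e.AF}
 S_\lambda(a(1)\,c,\ldots,a(\ell)\,c)=\sum_{\mu\subset\lambda}S_{\lambda/\mu}(a(\bullet))\,S_\mu(c).
\end{equation}

Set $\sigma_{\lambda/\mu}=S_{\lambda/\mu}(e^t)$, so $\sigma_\lambda$ is the reciprocal of the product of the hook lengths of $\lambda$. Let $(k)_{\lambda/\mu}$ be the product of $k+j-i$ over the boxes $(i,j)$ of $\lambda/\mu$. For an integer $k\geq\ell$, take $a(i)=(1+zt)^{k+\lambda_i-i}$. The $(i,j)$ entry of $S_{\lambda/\mu}(a(\bullet))$ is then $(k+\lambda_i-i)!/(k+\mu_j-j)!$ times the corresponding entry of $S_{\lambda/\mu}(e^{zt})$, and \eqref{e.AF} reads
\begin{equation}\label{e.twist}
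 S_\lambda(a(\bullet)\,c)=\sum_{\mu\subset\lambda}(k)_{\lambda/\mu}\,\sigma_{\lambda/\mu}\,z^{|\lambda|-|\mu|}\,S_\mu(c).
\end{equation}
When $c=\prod_{i=1}^k(1-x_it)^{-1}$, the right side is $S_\lambda(x_1+z,\ldots,x_k+z)$, by a formula of Lascoux \cite{Las}, cf.~\cite[\S I.3, Ex.~10]{Mac}. So these row-dependent series twist a bundle of rank $k$, as those of \cite[\S3.3]{AnF} twist a virtual bundle of rank $0$.

Define the \emph{Laguerre determinant} by taking $z=1$ and $c=e^{-yt}$ in \eqref{e.twist}:
\begin{equation}\label{e.Lambda}
 \Lambda_\lambda(k;y)=\sum_{\mu\subset\lambda}(k)_{\lambda/\mu}\,\sigma_{\lambda/\mu}\,\sigma_\mu\,(-y)^{|\mu|}
 =\Det\bigl(L^{(k-j)}_{\lambda_i+j-i}(y)\bigr)_{1\leq i,j\leq\ell}.
\end{equation}
Here $L_h^{(\alpha)}(y)$, the coefficient of $t^h$ in $(1+t)^{h+\alpha}e^{-yt}$, is the Laguerre polynomial. Its derivative is $-L_{h-1}^{(\alpha+1)}(y)$. Therefore, up to sign, $\Lambda_\lambda(k;y)$ is the Wronskian of the $\ell$ polynomials $L^{(k-\ell)}_{\lambda_i+\ell-i}(y)$.

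\subsection{The sign rule}

For fixed $\alpha\geq0$, the $L_h^{(\alpha)}$ are orthogonal polynomials, and their zeros are real and positive. Let $\xi^-(h,\alpha)$ and $\xi^+(h,\alpha)$ be the smallest and largest zeros of $L_h^{(\alpha)}$.

\begin{thm}\label{t.sign}
Let $\lambda$ be a partition of length $\ell$, with $1\leq\ell\leq k$, and let $h=\lambda_1+\ell-1$. Then
\begin{enumerate}
\item $\Lambda_\lambda(k;y)>0$ for $y<\xi^-(h,k-\ell)$;
\item $(-1)^{|\lambda|}\Lambda_\lambda(k;y)>0$ for $y>\xi^+(h,k-\ell)$.
\end{enumerate}
\end{thm}

The proof rests on a special case of Obrechkoff's extension of Descartes' rule of signs, cf.~\cite{D}. We include the short argument.

\begin{lem}\label{l.descartes}
Let $P_0,P_1,\ldots$ be monic orthogonal polynomials, and let $y_0$ be greater than all zeros of $P_h$. The order of vanishing at $y_0$ of a nonzero real polynomial $\sum_{j=0}^ha_jP_j$ is at most the number of sign changes in the sequence $(a_j)$.
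\end{lem}

\begin{proof}
Zeros of consecutive $P_j$ interlace, so $P_j(y_0)>0$ for $j\leq h$. We may therefore replace $P_j$ by $Q_j=P_j/P_j(y_0)$. For $j<h$, the three-term recurrence takes the form
\[
 (y-y_0)\,Q_j=\alpha_j(Q_{j+1}-Q_j)-\gamma_j(Q_j-Q_{j-1}),
\]
with $\alpha_j>0$, $\gamma_j\geq0$, and $\gamma_0=0$. Suppose $\sum a_jQ_j=(y-y_0)\sum_{j<h}b_jQ_j$. Then $a_j=c_{j-1}-c_j$, where $c_j=\alpha_jb_j-\gamma_{j+1}b_{j+1}$ for $0\leq j<h$, and $b_h=c_{-1}=c_h=0$.

Divide the nonzero terms of each sequence into maximal blocks of constant sign. If $b_j$ ends a block, then $c_j$ has the sign of $b_j$. So $(c_j)$ has at least as many sign changes as $(b_j)$. If $c_j$ ends a block, then $a_{j+1}$ has the sign of $c_j$; and if $c_j$ is the first nonzero term, then $a_j=-c_j$. So $(a_j)$ has more sign changes than $(c_j)$. The lemma follows by induction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sign}]
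Let $P_j$ be the monic multiple of $L_j^{(k-\ell)}$. If $\Lambda_\lambda(k;y_0)=0$ with $y_0$ real, some nonzero real combination of the $\ell$ polynomials $P_{\lambda_i+\ell-i}$ vanishes to order at least $\ell$ at $y_0$. Its coefficients have at most $\ell-1$ sign changes, so $y_0\leq\xi^+(h,k-\ell)$ by the lemma. Applying the lemma to the polynomials $(-1)^jP_j(-y)$ gives $y_0\geq\xi^-(h,k-\ell)$. Outside this interval, the sign of $\Lambda_\lambda(k;y)$ is that of its leading term, which is $\sigma_\lambda(-y)^{|\lambda|}$ by \eqref{e.Lambda}.
\end{proof}

\subsection{Bounds for the zeros}

As $h$ increases, $\xi^+(h,\alpha)$ increases and $\xi^-(h,\alpha)$ decreases; both increase with $\alpha$. See \cite[\S3.3, \S6.21]{Sz}. We will also use the bounds
\begin{equation}\label{e.zeros}
 \sqrt{\alpha+h}-\sqrt{h-1}\;\leq\;\sqrt{\xi^\pm(h,\alpha)}\;\leq\;\sqrt{\alpha+h}+\sqrt{h-1}.
\end{equation}
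To see these, recall that the zeros of $L_h^{(\alpha)}$ are the eigenvalues of the symmetric tridiagonal $h\times h$ matrix $J(h,\alpha)$, with diagonal entries $\alpha+2j-1$ and off-diagonal entries $\sqrt{j(\alpha+j)}$. Its quadratic form is
\[
 \sum_{j=1}^h\bigl(\sqrt{\alpha+j}\;v_j+\sqrt j\;v_{j+1}\bigr)^2,\qquad v_{h+1}=0 .
\]
The upper bound follows from the triangle inequality. The lower bound is clear for $h=1$. For $h>1$, put $\epsilon=\sqrt{(h-1)/(\alpha+h)}$. Since $(A+B)^2\geq(1-\epsilon)(A^2-B^2/\epsilon)$, the form is at least
\[
 (1-\epsilon)\sum_{j=1}^h\Bigl(\alpha+j-\frac{j-1}{\epsilon}\Bigr)v_j^2\;\geq\;(1-\epsilon)^2(\alpha+h)\sum_{j=1}^hv_j^2,
\]
as required.

\section{Degeneracy Loci of Multiplication Maps}\label{s.loci}

Let $C$ be a general curve of genus $g$, and fix $r\geq1$, $d$, and $m\geq2$. From now on we write
\[
 n=r+1,\qquad s=g-d+r,\qquad D=n+s,
\]
and we assume that $s\geq0$ and $\rho=g-ns\geq1$. With $\beta=(m-1)r-1$, we have
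\begin{equation}\label{e.f}
 f=md+1-g=\beta s+(m-1)\rho+mr+1 .
\end{equation}
Cohomology is taken with real coefficients. For a bundle $E$, $S_\lambda(E)$ denotes the Schur polynomial in its Chern roots, and $S_\lambda(E\langle z\rangle)$ is the result of adding $z$ to each root.

\subsection{Twisted Schur classes}

We recall some facts from \cite[Ch.~IV, V, VII]{ACGH}. By the Gieseker--Petri theorem, $G=G^r_d(C)$ is smooth of pure dimension $\rho$. The same theorem and the base-point-free pencil trick give $H^1(C,L^{\otimes m})=0$ for all $(L,V)$ in $G$. Choose a Poincar\'e bundle that is trivial along one point of $C$. The spaces $V$ and $H^0(C,L^{\otimes m})$ are then the fibers of bundles $U$ and $F$ on $G$, of ranks $n$ and $f$, and $\phi_m$ is a map $\Sym^mU\to F$. By Grothendieck--Riemann--Roch, $c(F)=e^{-m^2\theta}$, where $\theta$ is pulled back from $\Pic^d(C)$. Hence
\begin{equation}\label{e.SF}
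 S_\mu(F)=\sigma_\mu\,(-m^2\theta)^{|\mu|}.
\end{equation}

There are bundles $E$ and $E'$ on $\Pic^d(C)$, with $c(E)=e^{-\theta}$, $c(E')=1$, and $\operatorname{rank}E-\operatorname{rank}E'=n-s$, such that $G$ is the zero scheme of a section of $U^*\otimes E'$ on the Grassmann bundle of $n$-planes in $E$. For $\lambda$ of length at most $n$, the Gysin formula shows that $S_\lambda(U^*)$ pushes forward from $G$ to the class
\[
 \Det\Bigl(\frac{1}{(s+\lambda_i+j-i)!}\Bigr)_{1\leq i,j\leq n}\,\theta^{ns+|\lambda|},
\]
cf.~\cite{HT}. The determinant equals $\prod_{i<j}(l_i-l_j)/\prod_i(s+l_i)!$, where $l_i=\lambda_i+n-i$. Its ratio to the determinant for the empty partition is $S_\lambda(1^n)/(D)_\lambda$, and $S_\lambda(1^n)=(n)_\lambda\sigma_\lambda$.

Accordingly, let $x_1,\ldots,x_n$ stand for the Chern roots of $U^*$, and define an $\R[\theta]$-linear map $P\mapsto\langle P\rangle$ from symmetric polynomials in $x$ to $\R[\theta]$ by
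\begin{equation}\label{e.bracket}
 \langle S_\lambda(x)\rangle=\frac{(n)_\lambda}{(D)_\lambda}\,\sigma_\lambda\,\theta^{|\lambda|}.
\end{equation}
If $P$ is homogeneous of degree $N\leq\rho$ in $x$ and $\theta$, then
\begin{equation}\label{e.integral}
 \int_GP\,\theta^{\rho-N}=\int_G\langle P\rangle\,\theta^{\rho-N},\qquad\text{and}\qquad\int_G\theta^\rho>0 .
\end{equation}

\begin{prop}\label{p.twist}
Let $\lambda$ and $\mu$ have lengths at most $n$ and $f$, and let $y\neq0$. Then
\begin{align*}
 \bigl\langle S_\lambda(U^*\langle-\theta/y\rangle)\bigr\rangle&=\frac{(n)_\lambda}{(D)_\lambda}\,(-\theta/y)^{|\lambda|}\,\Lambda_\lambda(D;y),\\
 S_\mu(F\langle m\theta/y\rangle)&=(m\theta/y)^{|\mu|}\,\Lambda_\mu(f;my).
\end{align*}
\end{prop}

\begin{proof}
By \eqref{e.twist} and \eqref{e.bracket},
\begin{equation}\label{e.shift}
 \langle S_\lambda(x+z)\rangle=\frac{(n)_\lambda}{(D)_\lambda}\sum_{\nu\subset\lambda}(D)_{\lambda/\nu}\,\sigma_{\lambda/\nu}\,\sigma_\nu\,z^{|\lambda|-|\nu|}\,\theta^{|\nu|}.
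\end{equation}
Set $z=-\theta/y$ and compare with \eqref{e.Lambda}. The second formula follows in the same way from \eqref{e.twist} and \eqref{e.SF}.
\end{proof}

\subsection{The basic existence theorem}

Let $Z$ be an irreducible closed subvariety of $\Hom(\Sym^m\C^n,\C^f)$ that is stable under $GL_n\times GL_f$. It determines a closed subset $G_Z$ of $G$, consisting of the series for which $\phi_m$ lies in $Z$. When $Z$ is the variety of maps not of maximal rank, $G_Z=\Sigma_m$. No upper bound on $\rho$ is needed in this section.

\begin{thm}\label{t.basic}
Suppose $Z$ has codimension $N$, with $1\leq N\leq\rho$, and
\[
 m\,\xi^+(N,D-1)<\xi^-(N,f-N).
\]
Then $G_Z$ is nonempty, and each of its components has dimension at least $\rho-N$. For $G_Z=\Sigma_m$, it suffices that
\begin{equation}\label{e.sharp}
 m\,\xi^+(N,D-1)<\xi^-\bigl(N,\min(R,f)-1\bigr).
\end{equation}
\end{thm}

With \eqref{e.zeros}, this gives a criterion that is easier to check.

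\begin{cor}\label{c.basic}
Suppose $N=|R-f|+1\leq\rho$ and
\begin{equation}\label{e.easy}
 \sqrt{\max(R,f)}>\sqrt{m(D+N-1)}+(1+\sqrt m)\sqrt{N-1}.
\end{equation}
Then $\Sigma_m$ is nonempty. The same holds for $G_Z$, for any $Z$ of codimension $N$ with $1\leq N\leq\rho$, if the left side is replaced by $\sqrt f$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t.basic}]
The variety $Z$ defines a subvariety of codimension $N$ in the smooth total space of $\Hom(\Sym^mU,F)$, and $G_Z$ is its inverse image under the section $\phi_m$. This gives the bound on dimensions. The pullback of the class of this subvariety vanishes if $G_Z$ is empty. It is given by a universal polynomial, the equivariant class of $Z$:
\[
 [Z]=\sum_{|\lambda|+|\mu|=N}b_{\lambda\mu}\,S_\lambda(U^*)\,S_\mu(F),
\]
where $\lambda$ and $\mu$ have lengths at most $n$ and $f$.

The $b_{\lambda\mu}$ are nonnegative, by an argument of Pragacz and Weber \cite{PW}. Indeed, take $U^*$ and $F$ to be the universal quotient bundles on a product of two large Grassmannians. Then $b_{\lambda\mu}$ is the intersection number of the zero section with a cone in a globally generated bundle on a product of Schubert varieties, which is nonnegative by \cite[Thm.~12.1(a)]{F}. They are not all zero, since restricting to the scalars in $GL_f$ recovers the degree of $Z$.

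Tensoring $U$ by a line bundle and $F$ by its $m^{\text{th}}$ power does not change $\Hom(\Sym^mU,F)$ or the subvariety. So the polynomial $[Z]$ is unchanged when $U^*$ and $F$ are replaced by $U^*\langle-z\rangle$ and $F\langle mz\rangle$, identically in $z$. Take $z=\theta/y$. By Proposition \ref{p.twist} and \eqref{e.integral},
\begin{equation}\label{e.main}
 \frac{\int_G[Z]\,\theta^{\rho-N}}{\int_G\theta^\rho}
 =y^{-N}\sum b_{\lambda\mu}\,m^{|\mu|}\,\frac{(n)_\lambda}{(D)_\lambda}\,(-1)^{|\lambda|}\Lambda_\lambda(D;y)\,\Lambda_\mu(f;my)
\end{equation}
for every $y\neq0$.

Choose $y$ with $y>\xi^+(N,D-1)$ and $my<\xi^-(N,f-N)$. For a nonempty partition of size at most $N$, the numbers $\ell$ and $h$ of Theorem \ref{t.sign} lie between $1$ and $N$. That theorem and the monotonicity of the zeros show that $(-1)^{|\lambda|}\Lambda_\lambda(D;y)$ and $\Lambda_\mu(f;my)$ are positive in every term of \eqref{e.main}. Hence $[Z]\neq0$ on $G$.

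Now consider $\Sigma_m$. If $f\geq R$, then $f-N=R-1$, and \eqref{e.sharp} is the hypothesis already treated. If $R\geq f$, Porteous' formula gives
\[
 [Z]=c_N(\Sym^mU^*-F^*)=\sum_{j=0}^Nc_{N-j}(\Sym^mU^*)\,S_{(j)}(F).
\]
Only partitions $\mu$ of length at most $1$ occur, so it is enough to have $my<\xi^-(N,f-1)$.
\end{proof}

\subsection{Other degeneracy conditions}

\begin{cor}
Suppose $r\geq25$ and $s\geq25$. For every $m\geq2$, and every $Z$ of codimension $N$ with $1\leq N\leq\min(\rho,r)$, the locus $G_Z$ is nonempty.
\end{cor}

\begin{proof}
By \eqref{e.f}, $f>\beta(s+1)\geq m(r-1)(s+1)/2$. Also $D+N-1\leq2r+s$. So the right side of \eqref{e.easy}, divided by $\sqrt f$, is at most
\[
 \sqrt{\frac{2(2r+s)}{(r-1)(s+1)}}+\frac{1+\sqrt2}{\sqrt{s+1}}.
\]
This decreases in $r$ and in $s$, and is less than $0.97$ at $r=s=25$.
\end{proof}

For example, the condition that $\phi_m$ have rank at most $\min(R,f)-j$ has $N=j\,(|R-f|+j)$. For $m=2$ and $j\leq n$, the condition that the kernel contain a nonzero quadric of rank at most $j$ has $N=f-jn+\binom j2+1$, when this number is positive. Loci of the second kind appear in the stratified form of the conjecture, cf.~\cite{Ro}.

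\section{An Algebraic Identity for Quadrics}\label{s.quadrics}

For quadrics and small $r$, there may be no $y$ that makes all the Laguerre factors in \eqref{e.main} positive. In the case $R\geq f$, we can use instead a formula for $\langle c(\Sym^2U^*)\rangle$. It is a statement about the map \eqref{e.bracket}, which makes sense for all integers $n\geq1$ and $s\geq0$, with $D=n+s$.

\begin{thm}\label{t.quadric}
Modulo $\theta^{D+1}$,
\[
 \Bigl\langle\,\prod_{i\leq j}(1+x_i+x_j)\Bigr\rangle\equiv
 e^{(n-s+1)\theta-\theta^2/2}\sum_{|\mu|\leq D}\frac{(\frac s2)_\mu\,(\frac{s-1}2)_\mu}{(D)_\mu}\,\sigma_\mu^2\,(4\theta)^{|\mu|}.
\]
\end{thm}

Let $\He_j$ be the Hermite polynomials, defined by $e^{x\theta-\theta^2/2}=\sum\He_j(x)\,\theta^j/j!$.

\begin{cor}\label{c.hermite}
Suppose $m=2$, $R\geq f$, and $N=R-f+1\leq\min(\rho,D)$. If $\He_j(r-s-2)>0$ for all $j\leq N$, then $\Sigma_2$ is nonempty.
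\end{cor}

Indeed, $c(F^*)=e^{4\theta}$, so $\langle c_N(\Sym^2U^*-F^*)\rangle$ is the term of degree $N$ in the product of $e^{(r-s-2)\theta-\theta^2/2}$ with the sum in the theorem. One of $s/2$ and $(s-1)/2$ is an integer $q\geq0$, and the other is at least $q-\frac12$. So the coefficient indexed by $\mu$ is positive if $\mu$ has length at most $q$, and is zero otherwise. The corollary now follows from \eqref{e.integral}.

\begin{proof}[Proof of Theorem \ref{t.quadric}]
Call the left side $\Phi(\theta)$. Fix $n$ and $j$. On each side, the coefficient of $\theta^j$ is a rational function of $s$, whose denominators $(n+s)_\mu$, for $|\mu|\leq j$, do not vanish when $n+s\geq j$. It therefore suffices to prove the identity modulo $\theta^{q+1}$ when $s=2q+1$, for every $q\geq1$. We write $\doteq$ for equality up to a nonzero factor independent of $\theta$.

\smallskip
\emph{Step 1.} Let $\delta=(n,n-1,\ldots,1)$. Then $\prod_{i\leq j}(1+x_i+x_j)=2^nS_\delta(x+\frac12)$, so $\Phi\doteq\Lambda_\delta(D;-2\theta)$ by \eqref{e.shift}. Use the generating function
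\[
 \sum_hL_h^{(\alpha)}(y)\,t^h=(1-t)^{-\alpha-1}e^{-yt/(1-t)},
\]
and put $H=(1-t)^{-D}e^{2\theta t/(1-t)}$. The $(i,j)$ entry of the determinant \eqref{e.Lambda} is the coefficient of $t^{2(n-i)+1}$ in $t^{n-j}(1-t)^{j-1}H$. Hence
\[
 \Phi\doteq\Det\bigl([t^{2i-1}]\,\psi_j\bigr)_{1\leq i,j\leq n},
\]
where the $\psi_j$ are the products of $H$ with any basis of the real polynomials of degree less than $n$.

This determinant is unchanged if every $\psi_j$ is multiplied by the same even series with constant term $1$. It changes by a nonzero constant if we put $t=\tanh(w/2)$ and take coefficients of $w^{2i-1}$ instead. Under this substitution,
\[
 \frac1{1-t}=e^{w/2}\cosh(w/2),\qquad \frac{2t}{1-t}=(1-e^{-w})+(e^w+e^{-w}-2),
\]
and the functions $\cosh^{1-n}(w/2)\,e^{(j-(n+1)/2)w}$, for $1\leq j\leq n$, are a basis of the polynomials in $t$ of degree less than $n$. Since $D=n+2q+1$, after removing even factors we may take
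\[
 \psi_j=e^{(q+j)w}\exp\bigl(\theta(1-e^{-w})\bigr)=e^\theta\sum_{b\geq0}\frac{(-\theta)^b}{b!}\,e^{(q+j-b)w}.
\]
The Cauchy--Binet formula now gives
\[
 \Phi\doteq e^{n\theta}\sum_\mu\sigma_\mu\,(-\theta)^{|\mu|}\Det\bigl((q+j-\mu_j)^{2i-1}\bigr),
\]
where $\mu$ runs over partitions of length at most $n$. For $\mu_1\leq q$, let $d_\mu$ be the dimension of the irreducible representation of $Sp(2n)$ with highest weight $(q-\mu_n,\ldots,q-\mu_1)$. By Weyl's formula, the last determinant is $d_\mu$ times a constant depending only on $n$.

\smallskip
\emph{Step 2.} Let $A$ vary in the compact group $Sp(2q)$, with irreducible characters $\chi_\nu$. The two Cauchy identities for symplectic characters, cf.~\cite{BG}, \cite{Su}, give
\begin{align*}
 \det(1+A)^n&=\sum_{\mu\subset(q^n)}d_\mu\,\chi_{\mu'}(A),\\
 \prod_{i<j}(1-z_iz_j)\prod_i\det(1-z_iA)^{-1}&=\sum_\nu S_\nu(z_1,\ldots,z_q)\,\chi_\nu(A).
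\end{align*}
In degrees at most $q$, the second is an identity of symmetric functions in $z$. Specializing the first power sum to $-\theta$ and the others to $0$, we get
\[
 e^{-\theta^2/2-\theta\tr A}\equiv\sum_\nu\sigma_\nu\,(-\theta)^{|\nu|}\,\chi_\nu(A)\pmod{\theta^{q+1}}.
\]
Let $\E$ denote expectation for the probability measure proportional to $\det(1+A)^n\,dA$. Since $\sigma_{\mu'}=\sigma_\mu$ and $\Phi(0)=1$, Step 1 and the orthogonality of characters give
\[
 \Phi\equiv e^{n\theta-\theta^2/2}\;\E\bigl[e^{-\theta\tr A}\bigr]\pmod{\theta^{q+1}}.
\]

\smallskip
\emph{Step 3.} Write the eigenvalues of $A$ as $e^{\pm\sqrt{-1}\,\varphi_j}$, and put $\tau_j=\sin^2(\varphi_j/2)$. Then $-\tr A=-2q+4\sum\tau_j$. By Weyl's integration formula, the density of $\tau$ on $[0,1]^q$ is proportional to
\[
 \prod_{i<j}(\tau_i-\tau_j)^2\prod_j\tau_j^{a}(1-\tau_j)^{b},\qquad a=\tfrac12,\quad b=n+\tfrac12 .
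\]
For such a density, the integral formula of Hua and Kadell \cite{K} states that
\[
 \E[S_\mu(\tau)]=S_\mu(1^q)\,\frac{(q+a)_\mu}{(2q+a+b)_\mu}.
\]
Here $q+a=s/2$ and $2q+a+b=D$, and $S_\mu(1^q)=(\frac{s-1}{2})_\mu\,\sigma_\mu$. Since $e^{4\theta\sum\tau_j}=\sum\sigma_\mu(4\theta)^{|\mu|}S_\mu(\tau)$ and $n-2q=n-s+1$, the theorem follows.
\end{proof}

\begin{rmk}
Up to normalization, $\Lambda_\delta$ is an Umemura polynomial for the fifth Painlev\'e equation, in the form found by Noumi and Yamada \cite{NY}. An identity equivalent to Theorem \ref{t.quadric} may be known in that setting.
\end{rmk}

\section{Existence in the Strong Maximal Rank Conjecture}\label{s.smrc}

\begin{thm}\label{t.smrc}
Let $C$ be a general curve of genus $g$, let $m\geq2$, and let
\[
 N=\Bigl|\binom{r+m}{m}-(md+1-g)\Bigr|+1 .
\]
If $N\leq\rho(g,r,d)<r-2$, then $\Sigma_m$ is nonempty, and each of its components has dimension at least $\rho-N$.
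\end{thm}

The bound on dimensions holds for any degeneracy locus, so the point is nonemptiness. We have $1\leq N\leq\rho\leq r-3$, so $r\geq4$. Also $s\geq0$, since otherwise $\rho=g-ns>r$. The proof occupies the next three subsections.

\subsection{Degree at least three}

Since $f\leq R+\rho-1$, equation \eqref{e.f} gives $\beta(s+1)<R$. Hence $D+N-1<R/\beta+2r-4$, and \eqref{e.easy} holds provided that
\[
 T(m,r)=\sqrt{\frac m\beta+\frac{m(2r-4)}R}+(1+\sqrt m)\sqrt{\frac{r-4}R}
\]
is less than $1$. Both $m/\beta$ and $m/R$ decrease with $m$, so $T$ decreases with $m$. Replacing $r$ by $r+1$ multiplies $R$ by $(r+m+1)/(r+1)$, so $T(m,r+1)\leq T(m,r)$ whenever $m(r-4)\geq r+1$. Now
\[
 T(4,4)<0.77,\quad T(4,5)<0.96,\quad T(4,6)<0.92,\quad T(3,10)<0.97 .
\]
This proves the theorem for $m\geq4$, and for $m=3$ with $r\geq10$.

Suppose $m=3$ and $4\leq r\leq9$. Put $K=R-3r-1-(2r-1)s$, so that $R-f=K-2\rho$. The condition $N\leq\rho$ says that $\rho<K<3\rho$, which forces $2\leq K\leq3r-10$. There is no such $s$ for $r=4$ or $6$. The other possibilities are:
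\[
\begin{array}{c|c|c|c|c|c|c}
 r&s&K&R&D&\rho&\text{largest }N\\\hline
 5&4&4&56&10&2&1\\
 7&7&7&120&15&3,4&2\\
 8&9&5&165&18&2,3,4&4\\
 9&11&5&220&21&2,3,4&4
\end{array}
\]
In these four cases, the square of the right side of \eqref{e.easy} is at most $30$, $94$, $161$, and $175$, respectively. Each is less than $R$, so Corollary \ref{c.basic} applies.

\subsection{Quadrics, when surjectivity is expected}\label{ss.surj}

Let $m=2$. By \eqref{e.f},
\[
 R-f=K-\rho,\qquad\text{where now}\quad K=(r-1)(r-2s)/2 .
\]
The condition $N\leq\rho$ says that $0<K<2\rho$. Since $\rho\leq r-3$, there are three families:
\[
\begin{array}{c|c|c|c}
 r&K&r-s-2&\text{range}\\\hline
 2s+1&s&s-1&s\geq2\\
 2s+2&2s+1&s&s\geq2\\
 2s+3&3s+3&s+1&s\geq4
\end{array}
\]

Suppose $R\geq f$. Then $N=K-\rho+1\leq\rho$, so $2N\leq K+1$. Also $N<D$. Put $x=r-s-2$, which is positive. By Corollary \ref{c.hermite}, it suffices to show that $\He_j(x)>0$ for $j\leq N$.

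If $x^2\geq4(N-1)$, the recurrence $\He_{j+1}=x\He_j-j\He_{j-1}$ shows inductively that $\He_j(x)/\He_{j-1}(x)\geq x/2$ for $1\leq j\leq N$. So we are done when $x^2\geq2K-2$. In the three families, this holds for $s\geq3$, $s\geq4$, and $s\geq5$, respectively. Four pairs $(r,s)$ remain, and for these the recurrence gives:
\[
\begin{array}{c|c|c|l}
 (r,s)&x&\text{largest }N&\He_1(x),\ldots,\He_N(x)\\\hline
 (5,2)&1&1&1\\
 (6,2)&2&3&2,\ 3,\ 2\\
 (8,3)&3&4&3,\ 8,\ 18,\ 30\\
 (11,4)&5&8&5,\ 24,\ 110,\ 478,\ 1950,\ 7360,\ 25100,\ 73980
\end{array}
\]
All the values are positive.

\subsection{Quadrics, when injectivity is expected}

Finally, suppose $m=2$ and $f>R$. Then $K<\rho\leq r-3$, so we are in the first family of \S\ref{ss.surj}:
\[
 r=2s+1,\qquad R=(s+1)(2s+3),\qquad D=3s+2,\qquad 2\leq N\leq s-1 .
\]
Condition \eqref{e.sharp} is
\begin{equation}\label{e.inj}
 2\,\xi^+(N,D-1)<\xi^-(N,R-1).
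\end{equation}
For fixed $s$, if this holds for one $N$, it holds for all smaller $N$. For $N=s-1$, it follows from \eqref{e.zeros} as soon as
\[
 \sqrt{2s^2+6s+1}>\sqrt{8s}+(1+\sqrt2)\sqrt{s-2}.
\]
For $s=10$, the left side exceeds $16.1$ and the right side is less than $15.8$. For $s\geq11$, the left side exceeds $\sqrt{28s}$ and the right side is less than $(1+3\sqrt2)\sqrt s<\sqrt{28s}$. This proves the theorem for $s\geq10$.

For $4\leq s\leq9$, take $y=10(s-2)$. Inequality \eqref{e.inj} holds if the matrices $y-J(N,D-1)$ and $J(N,R-1)-2y$ are positive definite, that is, if their pivots $u_1,\ldots,u_N$ and $v_1,\ldots,v_N$ are positive. These are given by
\begin{align*}
 u_1&=y-D,& u_{j+1}&=y-D-2j-j(j+D-1)/u_j,\\
 v_1&=R-2y,& v_{j+1}&=R-2y+2j-j(j+R-1)/v_j .
\end{align*}
The integer parts of the pivots are as follows.
\[
\begin{array}{c|l|l}
 s&u_1,u_2,\ldots&v_1,v_2,\ldots\\\hline
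 4&6,1&15,13\\
 5&13,9,5&18,15,11\\
 6&20,17,13,9,1&25,22,19,14,3\\
 7&27,24,21,17,13,6&36,34,31,29,24,17\\
 8&34,31,28,25,21,16,11&51,49,48,46,43,41,37\\
 9&41,38,35,32,29,25,20,15&70,69,67,66,65,63,61,59
\end{array}
\]

This leaves $(s,N)=(3,2)$, $(4,3)$, and $(5,4)$, where $(n,D)=(8,11)$, $(10,14)$, and $(12,17)$. In these cases we compute the class
\[
 c_N(F-\Sym^2U)=\sum_{j=0}^N\frac{(-4\theta)^{N-j}}{(N-j)!}\,h_j,\qquad h_j=S_{(j)}(\Sym^2U^*).
\]
If $p_i$ are the power sums of $x_1,\ldots,x_n$, with $p_0=n$, the $k^{\text{th}}$ power sum of the Chern roots of $\Sym^2U^*$ is $\frac12\bigl(2^kp_k+\sum_{i=0}^k\binom kip_ip_{k-i}\bigr)$. Newton's identities give $h_1=(n+1)S_1$, and the following expansions in Schur polynomials of $x$:
\begin{align*}
 n=8:\quad&h_2=46S_2+36S_{11};\\
 n=10:\quad&h_2=67S_2+55S_{11},\qquad h_3=299S_3+450S_{21}+165S_{111};\\
 n=12:\quad&h_2=92S_2+78S_{11},\qquad h_3=470S_3+740S_{21}+286S_{111},\\
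 &h_4=1941S_4+4275S_{31}+2445S_{22}+3069S_{211}+715S_{1111}.
\end{align*}
Applying \eqref{e.bracket} and setting $\theta=1$, we obtain these values, rounded to two decimal places:
\[
\begin{array}{c|c|c|c|c|c}
 (s,N)&\langle h_1\rangle&\langle h_2\rangle&\langle h_3\rangle&\langle h_4\rangle&\langle c_N(F-\Sym^2U)\rangle\\\hline
 (3,2)&6.55&21.71&&&3.53\\
 (4,3)&7.86&31.15&83.04&&10.64\\
 (5,4)&9.18&42.38&131.30&307.03&33.63
\end{array}
\]
By \eqref{e.integral}, the class is nonzero in each case. This completes the proof of Theorem \ref{t.smrc}. \qed

\begin{rmk}
The conclusion holds for every smooth curve of genus $g$. Indeed, the hypotheses imply $md\geq2g-1$: for $m=2$ we have $s<r$, so $d>g$; and for $m\geq3$ we have $d>g-s\geq4g/5$. So $F$ is a vector bundle over any family of smooth curves, and $\Sigma_m$ is proper over the base. Nonemptiness and the inequality $\dim\Sigma_m\geq\rho-N$ therefore pass from the general curve to all curves.
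\end{rmk}

\begin{rmk}
The bound $\rho<r-2$ cannot simply be dropped. For $(g,r,d)=(2,3,5)$ and $m=2$, one has $N=\rho=2$. But $\Sigma_2$ is empty, since line bundles of degree $2g+1$ are normally generated. This agrees with Theorem \ref{t.quadric}, which gives the class as a multiple of $\He_2(1)=0$.
\end{rmk}

\begin{thebibliography}{ACGH}

\bibitem[AnF]{AnF} D.~Anderson and W.~Fulton, ``Identities for Schur-type determinants and pfaffians,'' arXiv preprint (March 2021).

\bibitem[ApF]{ApF} M.~Aprodu and G.~Farkas, ``Koszul cohomology and applications to moduli,'' in {\em Grassmannians, Moduli Spaces and Vector Bundles}, Clay Math. Proc. {\bf 14} (2011), 25--50.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, {\em Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem[BG]{BG} D.~Bump and A.~Gamburd, ``On the averages of characteristic polynomials from classical groups,'' {\em Comm. Math. Phys.} {\bf 265} (2006), 227--274.

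\bibitem[CGZ]{CGZ} E.~Cotterill, A.~Gon\c{c}alves Neto and N.~Zhang, ``The strong maximal rank conjecture and higher rank Brill--Noether theory,'' {\em J. London Math. Soc. (2)} {\bf 104} (2021), 169--205.

\bibitem[D]{D} D.~K.~Dimitrov, ``Connection coefficients and zeros of orthogonal polynomials,'' {\em J. Comput. Appl. Math.} {\bf 133} (2001), 331--340.

\bibitem[FJP1]{FJP1} G.~Farkas, D.~Jensen and S.~Payne, ``The Kodaira dimensions of $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$,'' \texttt{arXiv:2005.00622}.

\bibitem[FJP2]{FJP2} G.~Farkas, D.~Jensen and S.~Payne, ``The non-abelian Brill--Noether divisor on $\overline{\mathcal M}_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$,'' \texttt{arXiv:2110.09553}.

\bibitem[FO]{FO} G.~Farkas and A.~Ortega, ``The maximal rank conjecture and rank two Brill--Noether theory,'' \texttt{arXiv:1010.4060}.

\bibitem[F]{F} W.~Fulton, {\em Intersection Theory}, second ed., Springer, 1998.

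\bibitem[FL]{FL} W.~Fulton and R.~Lazarsfeld, ``Positive polynomials for ample vector bundles,'' {\em Ann. of Math.} {\bf 118} (1983), 35--60.

\bibitem[HT]{HT} J.~Harris and L.~Tu, ``Chern numbers of kernel and cokernel bundles,'' {\em Invent. Math.} {\bf 75} (1984), 467--475.

\bibitem[K]{K} K.~W.~J.~Kadell, ``The Selberg--Jack symmetric functions,'' {\em Adv. Math.} {\bf 130} (1997), 33--102.

\bibitem[Lar]{Lar} E.~Larson, ``The maximal rank conjecture,'' \texttt{arXiv:1711.04906}.

\bibitem[Las]{Las} A.~Lascoux, ``Classes de Chern d'un produit tensoriel,'' {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 286} (1978), 385--387.

\bibitem[LOTZ]{LOTZ} F.~Liu, B.~Osserman, M.~Teixidor i Bigas and N.~Zhang, ``The strong maximal rank conjecture and moduli spaces of curves,'' {\em Algebra Number Theory} {\bf 18} (2024).

\bibitem[Mac]{Mac} I.~G.~Macdonald, {\em Symmetric Functions and Hall Polynomials}, second ed., Oxford University Press, 1995.

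\bibitem[NY]{NY} M.~Noumi and Y.~Yamada, ``Umemura polynomials for the Painlev\'e V equation,'' {\em Phys. Lett. A} {\bf 247} (1998), 65--69.

\bibitem[PW]{PW} P.~Pragacz and A.~Weber, ``Thom polynomials of invariant cones, Schur functions and positivity,'' in {\em Algebraic Cycles, Sheaves, Shtukas, and Moduli}, Birkh\"auser, 2008, 117--129.

\bibitem[Ro]{Ro} V.~Robu, ``The stratified and the strong maximal rank conjecture in $\mathbb P^3$ and $\mathbb P^4$,'' preprint, \texttt{arXiv:2605.24612} (2026).

\bibitem[Su]{Su} S.~Sundaram, ``The Cauchy identity for $Sp(2n)$,'' {\em J. Combin. Theory Ser. A} {\bf 53} (1990), 209--238.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, {\em Orthogonal Polynomials}, fourth ed., American Mathematical Society, 1975.

\end{thebibliography}
\end{document}
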